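\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mcube}{\overline{\square}^{(-1)}}

\title{Cube invariance without a moving lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Miyazaki proved that the higher Chow group with modulus does not change when a modulus pair is tensored with $(\PP^1,-\{\infty\})$.
His proof, like Bloch's proof of $\Aff^1$-homotopy invariance, rests on a moving lemma obtained by generic translation.
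We give a short proof of the same theorem, for all base fields, Cartier divisors and coefficient groups, which uses no moving lemma.
Given a cycle, we contract the affine line linearly to a closed point chosen according to that cycle.
The cases of the moving lemma needed in the earlier proof then follow as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field.
One of the first theorems on higher Chow groups, due to S.~Bloch \cite[Theorem 2.1]{B}, says that for an equidimensional $k$-scheme $X$ the pullback
\[
\CH^r(X,q)\longrightarrow \CH^r(X\times\Aff^1,q)
\]
is bijective.
F.~Binda and S.~Saito \cite{BS} refined Bloch's groups by controlling the behavior of cycles along an effective Cartier divisor, the modulus.
For the refined groups the corresponding pullback need not be bijective.

\medskip

H.~Miyazaki \cite{Mi} found the property that takes the place of homotopy invariance.
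He extended the definition to pairs $\sX=(\overline X,D)$ in which the Cartier divisor $D$ is arbitrary, and replaced the affine line by the \emph{minus cube} $\mcube=(\PP^1,-\{\infty\})$.
Write
\[
\sX\otimes\mcube=(\overline X\times\PP^1,\ D\times\PP^1-\overline X\times\{\infty\}).
\]
The purpose of this paper is to give a direct proof of his theorem \cite[Theorems 1.1 and 3.1]{Mi}.

\begin{thm}\label{main}
(Cube invariance. See Theorem \ref{cube}.)
Let $\sX$ be a modulus pair over $k$ and $A$ an abelian group.
For all $r,q\ge0$, the projection induces an isomorphism
\[
\CH^r(\sX,q,A)\xrightarrow{\ \cong\ }\CH^r(\sX\otimes\mcube,q,A).
\]
The same holds for the na\"{\i}ve higher Chow groups with modulus.
\end{thm}

For $D=0$ the modulus conditions are empty, and this is the cubical form of Bloch's theorem.

Let us recall how these results have been proved.
Bloch contracts $\Aff^1$ to the origin by the multiplication $(t,s)\mapsto st$.
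A cycle may meet the fiber over the origin improperly, so it has to be moved first.
This is done by a generic translation over a transcendental extension of $k$, followed by a specialization back to $k$, with a further norm argument when $k$ is finite.
M.~Levine's treatment of the cubical complex \cite[\S4]{L} takes the same route, and so does its recent extension to discrete valuation rings by P.~Xu \cite{X}.
In the presence of a modulus there is one more obstacle: the homotopy joining a cycle to its translate can violate the modulus condition.
Miyazaki overcomes it by pushing the homotopy forward along $s\mapsto s^{d+1}$ and $s\mapsto s^{d}$ for large $d$ and taking the difference.
The resulting moving lemma \cite[\S\S3.2--3.4]{Mi} is the main part of his proof.

\medskip

Our strategy is to keep the cycle fixed and to choose the center of the contraction.
We show that the cokernel of the pullback of cycle complexes is acyclic.
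This can be checked one homology class at a time, so the center may depend on the class.
A given cycle $Z$ meets the fibers over all but finitely many closed points $a\in\Aff^1$ properly, on every face.
For such a point, the straight-line contraction
\[
(t,s)\longmapsto a+s(t-a)
\]
exhibits $\deg(a)\cdot Z$ as a boundary in the cokernel.
It needs no correction for the modulus, because the order of pole of $a+s(t-a)$ is at most the sum of those of $s$ and $t$.
The degrees of the available points have no common factor, so the class of $Z$ vanishes.

The argument also gives the two instances of the moving lemma that are used in \cite[\S3.5]{Mi} (Corollary \ref{moving}).
We do not treat the moving lemma for general group actions, or the results of \cite{Mi} on Witt vectors and on independence of multiplicities.

\medskip

Several ingredients come from earlier work.
Contraction by multiplication is the last step in both \cite{B} and \cite{Mi}.
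Its compatibility with the modulus is due to B.~Kahn, S.~Saito and T.~Yamazaki \cite{KSY}.
Auxiliary data depending on the cycle occur in Bloch's specialization argument and in the moving lemmas of Miyazaki and W.~Kai \cite{K}.
Our use of coprime degrees is a form of the usual norm argument.
Testing a modulus condition with valuations is a known technique (see e.g.\ \cite{KM} and \cite[\S3]{Ma}), and Lemma \ref{valuative} is essentially the containment lemma of A.~Krishna and J.~Park \cite[Proposition 2.4]{KP} in that language.
What we add is the observation that varying the center makes the moving lemma unnecessary.
None of the results just mentioned is assumed below.
The only facts on cycles that we quote are the three listed in \S\ref{prelim}.

\section{The cycle complex with modulus}

\subsection{Preliminaries on cycles}\label{prelim}

Schemes are separated and essentially of finite type over $k$, and products are taken over $k$.
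The dimension of an integral scheme is counted as the transcendence degree of its function field over $k$, so that it is unchanged by localization.
On an equidimensional scheme this gives the usual notion of codimension.
A \emph{prime cycle} is an integral closed subscheme.

Let $Z$ be a cycle, and let $g$ be a regular function which does not vanish identically on any component of $Z$.
We write $Z|_{g=0}$ for the cycle obtained by extending $V\mapsto[V\cap\{g=0\}]$ linearly.
We use the following equalities of cycles.
\begin{itemize}
\item[(C1)] The operation $Z\mapsto Z|_{g=0}$ commutes with flat pullback and with finite pushforward, where the function on the source is the pullback of the function on the target \cite[Proposition 2.3(c),(d)]{F}.
\item[(C2)] If $W$ is an equidimensional closed subscheme on which $g$ is a non-zero-divisor, then $[W]|_{g=0}=[W\cap\{g=0\}]$ \cite[Lemma 1.7.2]{F}.
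\item[(C3)] If $p$ is finite and flat of degree $n$, then $p_*p^*Z=nZ$ \cite[Example 1.7.4]{F}.
\end{itemize}
They are stated in \cite{F} for schemes of finite type.
Being identities between lengths at generic points, they remain true after localization.

\subsection{Definition of the cycle complex and of its variant}

We follow \cite[\S2]{Mi}.
A \emph{modulus pair} $\sX=(\overline X,D)$ consists of an equidimensional scheme $\overline X$ and a Cartier divisor $D$ on it, not necessarily effective.
Its \emph{interior} is $X=\overline X\setminus|D|$.
Throughout the paper we put
\[
\sY=\sX\otimes\mcube .
\]
The interior of $\sY$ is $X\times\Aff^1$.
Indeed, the support of its divisor meets $\overline X\times\Aff^1$ in $|D|\times\Aff^1$, and it contains $X\times\{\infty\}$, which is dense in $\overline X\times\{\infty\}$.
We denote the coordinate of this $\Aff^1$ by $t$.

Let $\square^q=\Aff^q$, with coordinates $y_1,\dots,y_q$.
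A \emph{face} of $\square^q$ is obtained by setting some of the coordinates, possibly none, equal to $0$ or $1$.

\begin{dfn}
Fix $r\ge0$.
A prime cycle $V\subset X\times\square^q$ of codimension $r$ is \emph{admissible} for $\sX$ if it satisfies the following two conditions.
\begin{itemize}
\item \emph{Face condition.} For each face $F$, the set $V\cap(X\times F)$ has codimension at least $r$ in $X\times F$.
\item \emph{Modulus condition.} Let $\overline V^N$ be the normalization of the closure $\overline V$ of $V$ in $\overline X\times(\PP^1)^q$. Then the pullback of $\sum_i\{y_i=\infty\}-D$ to $\overline V^N$ is effective.
\end{itemize}
In the \emph{na\"{\i}ve variant}, the closure is taken in $\overline X\times\Aff^q$, so that the divisors $\{y_i=\infty\}$ are absent.
\end{dfn}

Let $\underline z^r(\sX,q)$ be the free abelian group on the admissible prime cycles.
For $\epsilon=0,1$ put
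\[
d_i^\epsilon Z=Z|_{y_i=\epsilon},\qquad d=\sum_{i=1}^q(-1)^i(d_i^1-d_i^0).
\]
A cycle is \emph{degenerate} if it is a sum of pullbacks of elements of $\underline z^r(\sX,q-1)$ along the projections forgetting one $y_i$.
Dividing by the degenerate cycles gives the complex $z^r(\sX,*)$.
For an abelian group $A$, put
\[
z^r(\sX,*,A)=z^r(\sX,*)\otimes A,\qquad \CH^r(\sX,q,A)=H_q(z^r(\sX,*,A)).
\]
The na\"{\i}ve variant gives in the same way $z^r(\sX,*,A)'$ and $\CH^r(\sX,q,A)'$.

\subsection{A valuative criterion}

Let $K\supset k$ be an algebraically closed field with a valuation $v\colon K\to\mathbb R\cup\{\infty\}$ which is trivial on $k$, and let $R$ be the valuation ring.
The \emph{order of pole} of $y\in K$ is $\ell(y)=\max\{0,-v(y)\}$.
It satisfies
\begin{equation}\label{pole}
\ell(yy')\le\ell(y)+\ell(y'),\qquad \ell(y+c)=\ell(y)\quad(c\in R).
\end{equation}

A \emph{test point} of a closed subset $V\subset X\times\Aff^n$ is a point $(x,y_1,\dots,y_n)\in V(K)$, for some $(K,v)$ as above, such that $x$ extends to a morphism $\Spec R\to\overline X$.
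Choose an equation $\delta$ of $D$ near the image of the closed point of $\Spec R$.
Since $x$ lies outside $|D|$, the value $\delta(x)\in K^\times$ is defined.
The number $v_D(x)=v(\delta(x))$ does not depend on the choice of $\delta$.

\begin{lem}\label{valuative}
A prime cycle on $X\times\square^q$ satisfies the modulus condition for $\sX$ if and only if
\begin{equation}\label{modX}
v_D(x)\le\sum_i\ell(y_i)
\end{equation}
at all its test points $(x,y)$.
A prime cycle on $X\times\Aff^1\times\square^q$ satisfies the modulus condition for $\sY$ if and only if
\begin{equation}\label{modY}
v_D(x)\le\ell(t)+\sum_i\ell(y_i)
\end{equation}
at all its test points $(x,t,y)$.
Both statements hold in the na\"{\i}ve variant if one uses only the test points with $y_1,\dots,y_q\in R$.
\end{lem}

\begin{proof}
Let $V$ be the prime cycle.
In each of the four cases, $\overline V$ is the closure of $V$ in a product $P$ of $\overline X$ with projective and affine lines.
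The modulus condition asks that a divisor $E$ on $P$ become effective on $\overline V^N$, where $E$ is the sum of the divisors at infinity of the projective lines, minus $D$.
The test points in the statement are exactly the $K$-points of $V$ that extend to $R$-points of $P$.
At such a point, the right side of the inequality minus the left side is the valuation of a local equation of $E$.

Suppose that $E$ is effective on $\overline V^N$.
As $\overline V^N\to\overline V$ is finite and surjective and $K$ is algebraically closed, each of these test points lifts to $\overline V^N(K)$.
As $\overline V^N\to P$ is proper, the lift extends to an $R$-point of $\overline V^N$.
The local equation of $E$ is regular along this $R$-point, so its valuation is non-negative.

Conversely, take a prime divisor of $\overline V^N$, and extend its valuation from $k(V)$ to an algebraic closure $K$.
The generic point of $V$ then gives a $K$-point which extends to an $R$-point of $P$.
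The inequality at this point says that the pullback of $E$ has non-negative multiplicity along the prime divisor.
Since $\overline V^N$ is normal, it follows that the pullback of $E$ is effective.
\end{proof}

In particular, the modulus condition passes to closed subsets.
Since $\ell(0)=\ell(1)=0$, this shows that the maps $d_i^\epsilon$ preserve it.

\section{Cube invariance}

Theorem \ref{main} is obtained by taking homology in the following statement.

\begin{thm}\label{cube}
For every modulus pair $\sX$ over $k$, every $r\ge0$ and every abelian group $A$, the projection $\pr\colon X\times\Aff^1\to X$ induces quasi-isomorphisms
\begin{align*}
\pr^*&\colon z^r(\sX,*,A)\longrightarrow z^r(\sX\otimes\mcube,*,A),\\
\pr^*&\colon z^r(\sX,*,A)'\longrightarrow z^r(\sX\otimes\mcube,*,A)'.
\end{align*}
\end{thm}

We prove the two assertions together.
From now on, fix either of the two meanings of ``admissible'', and omit the symbol $'$ from the notation.

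\subsection{The cokernel of the pullback}

\begin{dfn}
A prime cycle on $X\times\Aff^1\times\square^q$ is a \emph{cylinder} if it is the pullback of a prime cycle along the projection forgetting one of the coordinates $t,y_1,\dots,y_q$.
For cycles $Z_1,Z_2$, admissible or not, we write $Z_1\equiv Z_2$ if $Z_1-Z_2$ is a linear combination of cylinders.
\end{dfn}

\begin{lem}\label{cokernel}
The map $\pr^*\colon z^r(\sX,*)\to z^r(\sY,*)$ is well defined and injective.
Its cokernel is the complex of free abelian groups
\[
N_*=\underline z^r(\sY,*)/\!\equiv .
\]
\end{lem}

\begin{proof}
A cylinder is admissible if and only if the prime cycle from which it is pulled back is admissible.
For the face condition this is clear.
For the modulus condition, use Lemma \ref{valuative}: one direction holds because $\ell\ge0$, and the other follows by setting the additional coordinate equal to $0$.

Hence $z^r(\sX,q)$ and $z^r(\sY,q)$ have as bases the admissible prime cycles which are not pulled back along a projection forgetting some $y_i$.
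The map $\pr^*$, which commutes with $d$ by (C1), sends the first basis bijectively onto the set of cylinders in the second.
\end{proof}

\subsection{Construction of the contraction}

Let $V\subset X\times\Aff^1\times\square^q$ be an admissible prime cycle.
For a face $F\subset\square^q$ and a closed point $a\in\Aff^1$, put
\[
V_F=V\cap(X\times\Aff^1\times F),\qquad V_{F,a}=V\cap(X\times a\times F),\qquad n_F=\dim X+\dim F-r .
\]
The face condition reads $\dim V_F\le n_F+1$, with $\dim\emptyset=-\infty$.
We say that $a$ is \emph{good} for $V$ if $\dim V_{F,a}\le n_F$ for all $F$.

\begin{lem}\label{good}
All but finitely many closed points of $\Aff^1$ are good for $V$.
\end{lem}

\begin{proof}
The sets $V_F$ have finitely many irreducible components altogether, and each component is contained in the fiber over at most one closed point of $\Aff^1$.
The fiber over any other closed point cuts every component in a set of smaller dimension.
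\end{proof}

Regard a closed point $a\in\Aff^1$ as the scheme $\Spec k(a)$.
Let $\alpha\in k(a)$ be the value of the coordinate at $a$, and put $\deg(a)=[k(a):k]$.
Write the coordinates of $\square^{q+1}$ as $(s,y_1,\dots,y_q)$, and consider the morphisms
\[
X\times\Aff^1\times\square^q
\xleftarrow{\ \mu\ }
a\times X\times\Aff^1\times\square^{q+1}
\xrightarrow{\ p\ }
X\times\Aff^1\times\square^{q+1},
\]
where $p$ is the projection and
\[
\mu(x,t,s,y)=(x,\ \alpha+s(t-\alpha),\ y).
\]
The map $p$ is finite and flat of degree $\deg(a)$; it is the identity when $a$ is a rational point.
The map $\mu$ is flat of relative dimension $1$.
Indeed, it is a base change of the morphism $\Aff^2_{k(a)}\to\Aff^1_k$ given by $\alpha+s(t-\alpha)$, which is a dominant morphism from an integral surface to a regular curve.
Thus
\[
h_a=p_*\mu^*
\]
is defined on all cycles and preserves codimension.
If $V$ is a cylinder, then the support $p(\mu^{-1}V)$ of $h_aV$ is a product with a line in the same coordinate, and hence so are its components.
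Therefore
\begin{equation}\label{cyl}
Z\equiv0\quad\Longrightarrow\quad h_aZ\equiv0 .
\end{equation}

\begin{prop}\label{homotopy}
Let $V\in\underline z^r(\sY,q)$ be a prime cycle, and let $a$ be good for $V$.
Then $h_aV\in\underline z^r(\sY,q+1)$, and
\[
dh_aV+h_adV\equiv-\deg(a)\,V .
\]
\end{prop}

\begin{proof}
Let $W=\mu^{-1}(V)$ be the scheme-theoretic inverse image, so that $h_aV=p_*[W]$.

First, we check the face condition.
A face $F\subset\square^q$ gives three faces of $\square^{q+1}$, and all faces arise in this way.
The formula for $\mu$ gives the part of $W$ over each of them:
\[
\begin{array}{c|c|c}
\text{face}&\text{part of }W&\text{dimension at most}\\ \hline
\square\times F&\mu^{-1}(V_F)&n_F+2\\
\{1\}\times F&a\times V_F&n_F+1\\
\{0\}\times F&V_{F,a}\times\Aff^1&n_F+1
\end{array}
\]
The last row uses that $a$ is good.
These are the required bounds, and the finite map $p$ preserves them.

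Next, we check the modulus condition.
Let $(x,t,s,y)$ be a test point of $p(W)$; in the na\"{\i}ve case, assume that $s$ and the $y_i$ lie in $R$.
Since $K$ is algebraically closed, the point lifts to $W$.
This means that, for some $k$-embedding $k(a)\subset K$, the point $(x,\alpha+s(t-\alpha),y)$ is a test point of $V$.
The element $\alpha$ is algebraic over $k$, so it lies in $R$.
By \eqref{modY} for $V$ and by \eqref{pole},
\[
v_D(x)\le\ell\bigl(\alpha+s(t-\alpha)\bigr)+\sum_i\ell(y_i)\le\ell(t)+\ell(s)+\sum_i\ell(y_i).
\]
By Lemma \ref{valuative}, every component of $h_aV$ satisfies the modulus condition.

Finally, we compute the boundary.
The maps $\mu$ and $p$ preserve the functions $y_i$, so (C1) gives $d_{i+1}^\epsilon h_aV=h_ad_i^\epsilon V$ for $1\le i\le q$.
Hence
\[
dh_aV+h_adV=d_1^0h_aV-d_1^1h_aV .
\]
By the last row of the table, $d_1^0h_aV$ is supported on the product of the $t$-line with a closed subset of $X\times\square^q$ of codimension at least $r$.
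As this cycle has codimension $r$, its components are components of that product.
Thus $d_1^0h_aV\equiv0$.

Over $s\ne0$, the substitution $t\mapsto\alpha+s(t-\alpha)$ is invertible, and it identifies $W$ with $a\times V\times(\square\setminus\{0\})$.
So $s-1$ is a non-zero-divisor on $W$.
Since $W\cap\{s=1\}=a\times V$, the rules (C1)--(C3) give
\[
d_1^1h_aV=p_*[a\times V]=\deg(a)\,V.\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}\label{proof}

We show that the complex $N_*$ of Lemma \ref{cokernel} is acyclic.
Represent a class $\zeta\in H_q(N_*)$ by a cycle $Z\in\underline z^r(\sY,q)$ with $dZ\equiv0$.
By Lemma \ref{good}, there is a finite set $S$ of closed points of $\Aff^1$ such that every closed point $a\notin S$ is good for all components of $Z$.
For such $a$, Proposition \ref{homotopy} and \eqref{cyl} show that $h_aZ$ is admissible and that $dh_aZ\equiv-\deg(a)Z$.
Thus
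\[
\deg(a)\,\zeta=0\qquad\text{for every closed point }a\notin S .
\]
Choose a non-constant polynomial $g\in k[t]$ which vanishes on $S$.
The irreducible factors of $1+g$ and of $1+tg$ define closed points outside $S$.
Adding up their degrees, we see that $\zeta$ is killed by $\deg g$ and by $\deg g+1$.
Hence $\zeta=0$.

Since the groups $N_q$ are free, the sequence
\[
0\longrightarrow z^r(\sX,*,A)\xrightarrow{\ \pr^*\ }z^r(\sY,*,A)\longrightarrow N_*\otimes A\longrightarrow0
\]
is exact, and $N_*\otimes A$ is acyclic by the universal coefficient theorem.
Theorem \ref{cube} is proved.\qed

\subsection{A moving lemma as a consequence}

Let $B$ be a finite set of closed points of $\Aff^1$.
Denote by $z^r_B(\sY,*)\subset z^r(\sY,*)$ the subcomplex generated by the admissible prime cycles for which all points of $B$ are good.
In the notation of \cite{Mi}, it is $z^r_w(\sY,*)$ for $w=\{X\times B\}$.
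The proof of cube invariance in \cite[\S3.5]{Mi} starts from the cases $B=\{0\}$ and $B=\{0,1\}$ of the following statement.

\begin{cor}\label{moving}
For every abelian group $A$, the inclusion $z^r_B(\sY,*)\otimes A\to z^r(\sY,*,A)$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
Let $V$ be an admissible prime cycle, and let $a\ne b$ be two points which are good for $V$.
We claim that $b$ is good for the components of $h_aV$.
Let $\beta\in k(b)$ be the value of the coordinate at $b$.
Then $\beta-\alpha$ is a unit on $a\times b$, so the morphism $a\times b\times\square\to\Aff^1$ given by $\alpha+s(\beta-\alpha)$ is finite.
Now restrict the three rows of the table in the proof of Proposition \ref{homotopy} to the fiber of $t$ over $b$.
We obtain a scheme finite over $V_F$, the scheme $a\times V_{F,b}$, and the scheme $V_{F,a}\times b$.
Their dimensions are at most $n_F+1$, $n_F$ and $n_F$, which proves the claim.

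The image of $\pr^*$ lies in $z^r_B(\sY,*)$.
By the claim, the argument of \S\ref{proof} applies to this subcomplex once $S$ is enlarged to contain $B$.
So $z^r(\sX,*,A)\to z^r_B(\sY,*)\otimes A$ is a quasi-isomorphism, and the corollary follows by comparison with Theorem \ref{cube}.
\end{proof}

\end{document}
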